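\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Sg}{\mathfrak S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Error terms and small shifts in the ratios conjecture]{Error terms and small shifts in the ratios conjecture for real Dirichlet characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the average of $L(1/2+\alpha,\chi_d)/L(1/2+\beta,\chi_d)$ over fundamental discriminants $d\asymp X$. Under the generalized Riemann hypothesis (GRH) we prove the formula of the ratios conjecture for all $|\re\alpha|<1/2$ and $\re\beta>0$. For $|\re\alpha|\le\re\beta\le3/8$ the exponent in the error term is $1-\re(\alpha+3\beta)/2$, in place of \v Cech's $1-\re(\alpha+\beta)/2$. We also obtain an asymptotic formula for $\re\beta$ as small as $(\log X)^{-1+\epsilon}$.

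Without GRH, we show that the recently announced zero-free half-plane $\re s>7/8$ gives a square-root error term for $0\le\re\alpha<1/2$ and $\re\beta>3/8$.
\end{abstract}

\maketitle

\section{Introduction}

Many statistics of a family of L-functions, such as densities of low-lying zeros and mollified moments, can be read off from averages of quotients of shifted L-values. Conrey, Farmer and Zirnbauer \cite{CFZ} gave a recipe that predicts these averages, and Conrey and Snaith \cite{CS} developed its consequences.

We consider real characters, with one L-function in the numerator and one in the denominator. A star on a sum restricts it to fundamental discriminants, including $1$, and $\chi_d$ is the Kronecker symbol. Fix a smooth function $f$ with compact support in $(0,\infty)$, and let $\M f$ be its Mellin transform. Put
\[
\Gamma_e(s)=\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac s2)},\qquad \Gamma_o(s)=\frac{\Gamma(\frac{2-s}2)}{\Gamma(\frac{1+s}2)},
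\]
\[
\Sg(\alpha,\beta)=\frac{\zeta(1+2\alpha)}{2\zeta(2)\zeta(1+\alpha+\beta)}\prod_p\left(1+\frac{1-p^{\beta-\alpha}}{(p^{1+\alpha+\beta}-1)(p+1)}\right),
\]
and define $\E=\E(X,\alpha,\beta)$ by
\begin{equation}\label{main}
\begin{aligned}
\sumstar_{d\ge1}\frac{L(\frac12+\alpha,\chi_d)}{L(\frac12+\beta,\chi_d)}&f\Big(\frac dX\Big)=X\M f(1)\Sg(\alpha,\beta)\\
&+X^{1-\alpha}\M f(1-\alpha)\pi^\alpha\Gamma_e(\tfrac12+\alpha)\Sg(-\alpha,\beta)+\E.
\end{aligned}
\end{equation}
The poles of the two main terms at $\alpha=0$ cancel. Throughout, we write
\[
a=\re\alpha,\qquad b=\re\beta,\qquad \br s=1+|s|,\qquad T=\br\alpha.
\]
In the formulation of \cite{CS}, adapted to a smooth weight, the conjecture says that $\E\ll X^{1/2+\epsilon}$ when $|a|<1/4$, $1/\log X\ll b<1/4$, and the imaginary parts are $O(X^{1-\epsilon})$.

\v Cech \cite[Theorem 1.1]{Cec1} proved under GRH that
\begin{equation}\label{cech}
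\E\ll_{\alpha,\beta}X^{1-(a+b)/2+\epsilon}\qquad(0<|a|<b<1/2).
\end{equation}
By adding non-primitive characters to the family he gained a second functional equation, and with it the exponent $1-2\min\{a,b\}$ for $0<a,b\le1/2$ \cite[Theorem 1.2]{Cec1}. Gao and Zhao \cite{GZ} treated primitive quadratic Hecke characters for all $0<|a|<1/2$ and $b>0$; their exponent is at least $\max\{1/2,1-(a+b)/2\}$. In \cite{Cec2}, \v Cech used both functional equations for moments in the primitive family, and remarked that the method could be extended to ratios. In these results on ratios, $b$ stays bounded away from $0$.

Over function fields, Bui, Florea and Keating \cite{BFK} obtained the analogue of the exponent $1-b(3/2+a)$ for $a\ge0$, and allowed $b\gg(\log X)^{-1/2+\epsilon}$. Wang \cite{Wan} proved a power saving for any number of factors over large constant fields. Ye \cite{Ye} recently treated two-over-two ratios of $\zeta(s)$, with real shifts down to the power $-1/2+\epsilon$ of the logarithm of the height.

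\smallskip
To state our results, let
\[
E(a,\lambda)=\max\Big\{1-2\lambda,\ 1-\frac{a+3\lambda}2,\ 1-2\lambda-a\Big\}.
\]

\begin{theorem}\label{thmA}
Assume GRH and let $\epsilon>0$. Uniformly for $|a|\le1/2-\epsilon$, $b\le1$ and $\epsilon\le\lambda\le\min\{b,3/8\}$, we have
\[
\E\ll X^{E(a,\lambda)+\epsilon}\,T^{\max\{\lambda-a,0\}+\epsilon}\br\beta^\epsilon.
\]
\end{theorem}

For $|a|<b\le3/8$, the choice $\lambda=b$ improves \eqref{cech} by a factor $X^b$, and the condition $|a|<b$ is no longer needed. For $\min\{a,b\}\le3/8$ and $a>0$, the choice $\lambda=\min\{a,b\}$ gives for primitive characters the bound that \v Cech obtained for his enlarged family. A larger $\lambda$ improves that exponent when $a<\min\{b,3/8\}$. For fixed shifts, the error is $O(X^{1/2+\epsilon})$ as soon as $a\ge0$, $b\ge1/4$ and $a+3b\ge1$.

Some zero-free region is needed for the sum in \eqref{main} to make sense. Our second result assumes only a zero-free half-plane containing $1/2+\beta$. For $1/2\le\Theta\le1$, let $\mathrm H(\Theta)$ be the statement that no $L(s,\chi_d)$, with $d$ of either sign, vanishes in $\re s>\Theta$. By GRH we mean $\mathrm H(1/2)$.

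\begin{theorem}\label{thmB}
Assume $\mathrm H(\Theta)$, and fix $\alpha,\beta$ with $|a|<1/2$ and $b>\Theta-1/2$.
\begin{enumerate}
\item[(i)] We have $\E\ll X^{E(a,\lambda)+\epsilon}$ with $\lambda=\min\{b+1/2-\Theta,1/4\}$.
\item[(ii)] If $b>3/8$, then $\E\ll X^{1/2+\max\{0,-a\}+\epsilon}$.
\end{enumerate}
\end{theorem}

The preprint \cite{OAI} proves that no Dirichlet L-function vanishes in $\re s>7/8$. Granting that theorem, which we use nowhere else, $\E\ll X^{1/2+\epsilon}$ holds unconditionally for $0\le a<1/2$ and $b>3/8$.

Finally, we let $b$ tend to zero.

\begin{theorem}\label{thmC}
Assume GRH, and fix $\epsilon>0$ and $0\le\tau\le1$. Uniformly for
\[
|a|\le\tfrac14,\quad|\im\alpha|\le X,\quad(\log X)^{-\frac1{1+\tau}+\epsilon}\le b\le\tfrac14,\quad|\im\beta|\ll X^\tau,
\]
we have
\[
\E\ll X(XT)^{\max\{0,-a\}}\Big(\frac T{X^{3/2-\epsilon}}\Big)^b.
\]
\end{theorem}

The factor $(XT)^{\max\{0,-a\}}$ is the size of the numerator dictated by its functional equation. For bounded shifts with $a\ge0$ we get $\E\ll X^{1-(3/2-\epsilon)b}$ down to $b=(\log X)^{-1+\epsilon}$. With $\tau=1$ we cover all the imaginary parts in the conjecture, for $b\ge(\log X)^{-1/2+\epsilon}$.

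We do not prove the full conjecture. We do not reach $b\asymp1/\log X$, and for $b<1/4$ our exponent exceeds $1/2$. On the diagonal $a=b$ it equals $1-2b$. As explained in \cite[Section 10]{Cec1}, this is the exponent that corresponds to the support $(-2,2)$ in the theorem of \"Ozl\"uk and Snyder \cite{OS} on the one-level density.

\smallskip
We follow \cite{Cec1} in working with a triple Dirichlet series, and \cite{GZ} in clearing its denominator $\zeta(2s)$. The main new step is Lemma \ref{key}, a substitute for the functional equation that the primitive family lacks. Theorem \ref{thmC} also needs a bound for a negative moment. There we use Soundararajan's method \cite{Sou}, which was adapted to negative moments in \cite{BFK}, \cite{Flo}, \cite{BF} and \cite{BFH} by means of band-limited majorants as in \cite{CC}. The idea of doubling the length of the Dirichlet polynomials with the quadratic large sieve is due to Florea \cite{Flo}, over function fields. Since the large sieve loses a factor $X^\epsilon$, we use it only for very high moments and treat the others by Lemma \ref{key}.

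\section{Preliminaries}

The letters $\epsilon$ and $C$ denote small and large positive constants, which may change from line to line. We write $\sigma=\re s$. Estimates in a tube domain are uniform when the real parts lie in a compact subset of its base.

A primitive real character $\chi$ of conductor $N$ satisfies
\begin{equation}\label{FE}
L(s,\chi)=(\pi/N)^{s-1/2}\Gamma_{e/o}(s)L(1-s,\chi),
\end{equation}
according as $\chi$ is even or odd, and $\Gamma_{e/o}(s)\ll\br s^{1/2-\sigma}$ for $\sigma<1$. If $L(s,\chi_d)$ has no zeros with $\sigma>\theta\ge1/2$ and $|\im s|\le2U$, where $U\ge10$, then Littlewood's argument gives
\begin{equation}\label{lit}
1/L(s,\chi_d)\ll(|d|U)^\epsilon\qquad(\sigma\ge\theta+\epsilon,\ |\im s|\le U).
\end{equation}
Under GRH we also have the Lindel\"of bound $(s-1)L(s,\chi_d)\ll|d|^\epsilon\br s^{1+\epsilon}$ for $\sigma\ge1/2$.

We need two results of Heath-Brown \cite[Corollary 2 and Theorem 3]{HB}. The first is the large sieve
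\begin{equation}\label{LS}
\sumstar_{|d|\le D}\Big|\sum_{n\le N}c_n\chi_d(n)\Big|^2\ll(DN)^\epsilon(D+N)\sum_{n_1n_2=\square}|c_{n_1}c_{n_2}|.
\end{equation}
The second says that, for fixed $1/2<\theta\le1$, the functions $L(s,\chi_d)$ with $|d|\le D$ together have
\begin{equation}\label{dens}
\ll(DU)^\epsilon D^{3(1-\theta)/(2-\theta)}U^{(3-2\theta)/(2-\theta)}
\end{equation}
zeros with $\sigma\ge\theta$ and $|\im s|\le U$. Let $\re w\ge1/2$, $c_n\ll n^\epsilon$ and $j\in\{0,1\}$. The approximate functional equation and \eqref{LS} give
\begin{gather}
\sumstar_{1<|d|\le D}|L(w,\chi_d)|^{2j}\Big|\sum_{n\le N}\frac{c_n\chi_d(n)}{\sqrt n}\Big|^2\ll\br w^C(DN)^\epsilon(D+D^{j/2}N),\label{mixed}\\
\sumstar_{1<|d|\le D}|L(w,\chi_d)|^4\ll\br w^CD^{1+\epsilon}.\label{fourth}
\end{gather}

The following lemma is used only for Theorem \ref{thmB}(ii). Fix a smooth $\phi$ supported in $[1/2,2]$ with $\sum_K\phi(k/K)=1$ for $k\ge1$, where $K$ runs over $1,2,4,\dots$. Put
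\[
M_K(z,\chi)=\sum_k\mu(k)\chi(k)k^{-z}\phi(k/K).
\]

\begin{lemma}\label{mob}
Let $\re w\ge1/2$ and
\[
S=K^{\re z-1/2}\sumstar_{1<|d|\le D}|L(w,\chi_d)M_K(z,\chi_d)|.
\]
Up to a factor $(DK)^\epsilon(\br w\br z)^C$, the following bounds hold.
\begin{enumerate}
\item[(i)] If $K\le D^2$, then $S\ll D^{1/2}K^{3/8}+DK^{1/24}$.
\item[(ii)] If $K\ge D^2$ and $\mathrm H(\Theta)$ holds with $\Theta\ge7/8$, then $S\ll D^{1/2}K^{\Theta-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress the factor in the statement, and may assume that $K$ is large.

(i) For $k\le2K$, Heath-Brown's identity \cite[Chapter 13]{IK} reads
\[
\mu(k)=\sum_{j=1}^5(-1)^{j-1}\binom5j\sum_{\substack{k=m_1\cdots m_jn_1\cdots n_{j-1}\\m_i\le(2K)^{1/5}}}\mu(m_1)\cdots\mu(m_j).
\]
Decompose each variable with $\phi$, and separate the variables by Mellin inversion. We are left with products of at most nine Dirichlet polynomials on the critical line. Their lengths are $\asymp K^{x_i}$, where $x_1\ge x_2\ge\dots\ge0$ and $\sum x_i=1$.

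If $x_1\ge1/4$, the longest factor comes from one of the $n_i$. It is then an integral of $L(1/2+it,\chi_d)$ against a rapidly decaying function. H\"older's inequality, \eqref{fourth} and \eqref{mixed} give the bound $D^{1/2}(D+K^{3/4})^{1/2}$, which suffices.

If $x_1<1/4$, some subsum of the $x_i$ lies in $[1/4,5/12]$. Indeed, add to $x_1$, one at a time, the other terms that are at most $1/6$. If the total reaches $1/4$, we are done. If not, the remaining terms add up to more than $3/4$, so there are at least four of them. Then $x_5>1/6$, and $1/3<x_4+x_5\le2/5$.

We may thus group the factors into two polynomials of lengths $K_1$ and $K/K_1$, with $K^{1/4}\ll K_1\ll K^{5/12}$. By Cauchy's inequality and \eqref{mixed}, their contribution is
\[
\ll(D+D^{1/2}K_1)^{1/2}(D+K/K_1)^{1/2}\ll D+D^{1/2}K^{3/8}+D^{3/4}K^{5/24}+D^{1/4}K^{1/2}.
\]
The third term is the geometric mean of the two terms in (i). The fourth is at most the second, because $K\le D^2$.

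(ii) Let $U=10\br zK^\epsilon$. Let $\theta_d\in[1/2,\Theta]$ be least such that $L(s,\chi_d)\ne0$ for $\sigma>\theta_d$, $|\im s|\le2U$. Mellin inversion and \eqref{lit} give $M_K(z,\chi_d)\ll K^{\theta_d-\re z}$. Sort the $\theta_d$ into intervals $[\theta,\theta+\epsilon)$. We have
\[
\frac{3(1-\theta)}{2-\theta}\le\max\Big\{\frac83(1-\theta),\frac13\Big\}.
\]
So \eqref{dens} (trivial for $\theta=1/2$), \eqref{fourth} and H\"older's inequality bound the sum of $|L(w,\chi_d)|$ over one class by
\[
D^{1/2+2\max\{7/8-\theta,0\}}\le D^{1/2}K^{\max\{7/8-\theta,0\}}.
\]
Multiplying by $K^{\theta-1/2}$ proves (ii).
\end{proof}

\section{Overview of the proofs}

Let
\[
Z(s,w,z)=\sumstar_{d\ge1}\frac{L(w,\chi_d)}{L(z,\chi_d)d^s}.
\]
The left side of \eqref{main} equals
\begin{equation}\label{mellin}
\frac1{2\pi i}\int_{(2)}Z(s,\tfrac12+\alpha,\tfrac12+\beta)\M f(s)X^s\,ds,
\end{equation}
so our task is to continue $Z$ to the left in $s$.

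The exponent $E$ has a simple heuristic explanation. Expanding the ratio leads to sums of $\mu(k)\chi_d(mk)m^{-1/2-\alpha}k^{-1/2-\beta}$ over $d\asymp X$, $m\asymp M\le X^{1/2}$ and $k\asymp K$. Apart from main terms, GRH bounds such a sum by $XM^{-a}K^{-b}$. If $d$ ran over all integers, Poisson summation would replace $X$ by $(MK)^{1/2}$. The two bounds meet at $MK=X^2$, where they equal $X^{1-2b}M^{b-a}$. The cases $M=1$ and $M=X^{1/2}$ give the first two entries of $E(a,b)$. The third comes from the functional equation of the numerator.

The difficulty is that $d$ is essentially squarefree. The sum over $d$ produces $L(s,\chi)/\zeta(2s)$ times factors $(1-p^{-2s})^{-1}$. These have poles on $\sigma=0$, which separate us from the half-plane where the dual series converges. In Section \ref{secZ} we keep these factors fixed and move only the argument of $L(s,\chi)$. The sum over $m$ and $k$ remains an Euler product, and the extra factors are harmless for $\sigma>1/4$.

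This gives a formula for $Z$ as an integral of a sum over dual discriminants. Bounding that sum termwise proves Theorem \ref{thmA}. For Theorem \ref{thmB}(ii), we cut the M\"obius sum at the $3/2$-th power of the dual conductor and use different contours for the two parts. Theorem \ref{thmC} follows by interpolating between Theorem \ref{thmA} and an upper bound near $b=0$.

\section{The triple Dirichlet series for fundamental discriminants}\label{secZ}

\subsection{An identity for averages of Euler products}
Let $\psi$ be a primitive character of conductor $N_\psi\in\{1,4,8\}$, and let $A_p,B_p$ be complex numbers indexed by the odd primes. For odd squarefree $n$, put $A_n=\prod_{p\mid n}A_p$ and $B_n=\prod_{p\mid n}B_p$. Consider
\[
\D(s)=\sum_{m\text{ odd}}\frac{\mu^2(m)\psi(m)}{m^s}\prod_{p>2}\Big(1+A_p\leg mp+B_p\leg mp^2\Big).
\]
With $g_p=(1-p^{-2s})^{-1}$, define
\[
F(e,r)=\frac{\mu(r)g_2}{r^s}\prod_{\substack{p\mid r\\p>2}}g_pB_p\prod_{p\nmid2r}\Big(1+g_pA_p\leg epp^{(u-s)/2}+g_pB_p\Big),
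\]
\[
Y_\pm=\sum_{q,r\ge1}\frac{\psi(qr)F(\pm qr,r)}{q^u},\qquad
\Gamma_\pm(u)=\frac12\Big(\frac{N_\psi}\pi\Big)^{u-\frac12}\big(\Gamma_e(1-u)\pm\psi(-1)\Gamma_o(1-u)\big).
\]
Let $Y_0=(1+2^{-s})^{-1}\prod_{p>2}(1+B_p/(1+p^{-s}))$ if $\psi$ is trivial, and $Y_0=0$ otherwise.

\begin{lemma}\label{key}
Suppose that $1<\sigma<c$ and $\sum_p(p^{c/2}|A_p|+|B_p|)<\infty$. Let $\K$ be entire and rapidly decaying in vertical strips. Then
\begin{multline*}
\K(0)\zeta(2s)\D(s)=\frac{\K(1-s)}{s-1}Y_0\\
+\frac1{2\pi i}\int_{(c)}\Big(Y_+\frac{\K(u-s)}{u-s}+\big(\Gamma_+(u)Y_++\Gamma_-(u)Y_-\big)\frac{\K(1-s-u)}{s+u-1}\Big)du.
\end{multline*}
\end{lemma}

\begin{proof}
For odd squarefree $n$, the character $\psi_n=\psi\leg\cdot n$ is primitive of conductor $N_\psi n$. Expand the product in $\D(s)$ as a sum over coprime odd squarefree $n$ and $h$. The sum over $m$ is then $\prod_{p\nmid2nh}(1+\psi_n(p)p^{-s})$, so
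\begin{equation}\label{nh}
\zeta(2s)\D(s)=\sum_{n,h}A_nB_hL(s,\psi_n)\prod_{p\mid2nh}g_p\sum_{r\mid2h}\frac{\mu(r)\psi_n(r)}{r^s}.
\end{equation}
Apply the residue theorem to $L(s+\xi,\psi_n)n^{\xi/2}\K(\xi)/\xi$ between the lines $\re\xi=1-\sigma-c$ and $\re\xi=c-\sigma$. On the right line put $\xi=u-s$. On the left line put $\xi=1-s-u$ and use \eqref{FE}. This expresses $\K(0)L(s,\psi_n)$ as
\[
\frac1{2\pi i}\int_{(c)}n^{\frac{u-s}2}L(u,\psi_n)\Big(\frac{\K(u-s)}{u-s}+\Big(\Gamma_+(u)+\leg{-1}n\Gamma_-(u)\Big)\frac{\K(1-s-u)}{s+u-1}\Big)du,
\]
plus $\K(1-s)/(s-1)$ if $\psi_n$ is trivial. Insert this in \eqref{nh} and expand $L(u,\psi_n)=\sum_q\psi_n(q)q^{-u}$. Everything converges absolutely. For fixed $q$ and $r$, the sum over $n$ and $h$ is the Euler product $\psi(qr)q^{-u}F(\pm qr,r)$.
\end{proof}

\subsection{Absolute convergence and the functional equation in $w$}
For the rest of this section assume $\mathrm H(\Theta)$. By \eqref{FE}, \eqref{lit} and \eqref{fourth}, the series $Z$ converges absolutely for $\sigma>1$, $\re(s+w)>3/2$ and $\re z>\Theta$. It is polynomially bounded there, away from the pole at $w=1$ of the term $d=1$. Put
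\[
G(s,w,z)=(s-1)(s+w-\tfrac32)\zeta(2s)\zeta(2s+2w-1)Z(s,w,z).
\]
Then \eqref{FE} gives
\begin{equation}\label{FEw}
G(s,w,z)=\pi^{w-1/2}\Gamma_e(w)G(s+w-\tfrac12,1-w,z).
\end{equation}

Let $w=1/2+\alpha$, $|a|<a_1<1/2$ and $T_0\ge1$, and put
\begin{equation}\label{sigma1}
\sigma_1=\sigma+(a-a_1)/2.
\end{equation}
If $\sigma_1>1$, the point $(s-y/2,w+y,z)$ lies in the region of absolute convergence for $-a_1-a\le\re y\le a_1-a$. Cauchy's formula in this strip, with \eqref{FEw} on its left edge, gives
\begin{equation}\label{cauchy}
\begin{aligned}
G(s,w,z)={}&\frac1{2\pi i}\int_{(a_1-a)}G(s-\tfrac y2,w+y,z)T_0^ye^{y^2}\frac{dy}y\\
&+\frac1{2\pi i}\int_{(a_1+a)}\pi^{\alpha-y}\Gamma_e(w-y)G(s+\alpha-\tfrac y2,1-w+y,z)T_0^{-y}e^{y^2}\frac{dy}y.
\end{aligned}
\end{equation}
In both integrals, $G$ is evaluated at points $(s_1,w_1,z)$ with $\re s_1=\sigma_1$ and $\re w_1=1/2+a_1$.

\subsection{A substitute for the functional equation in $s$}
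Write
\[
w'=w+\frac{s-u}2,\qquad z'=z+\frac{s-u}2,\qquad c=\re u.
\]
Let $\Omega$ be the convex tube of points $(s,u,w,z)$ with
\[
\sigma>\tfrac14,\qquad\max\{\sigma,1-\sigma\}<c<1+\sigma,\qquad\re w'>\tfrac12,\qquad\re z'>\tfrac12.
\]

\begin{prop}\label{dual}
Let $U\ge1$. There are holomorphic functions $J_d(s,u,w,z)$ on $\Omega$, indexed by the fundamental discriminants of both signs, such that
\begin{equation}\label{Jbound}
\br{w'}J_d\ll|d|^{-c+\epsilon}\br s\br w\br{s+w}\Big(U^{\frac{c-\sigma}2}e^{-|u-s|}+U^{\frac{1-c-\sigma}2}\br s^{c-\frac12}e^{-|u+s|}\Big)
\end{equation}
and, for each $c>1$,
\begin{equation}\label{dualeq}
\frac{(w-1)G(s,w,z)}{\zeta(2s+2w-1)}=\int_{(c)}\sumstar_d\frac{(w'-1)L(w',\chi_d)}{L(z',\chi_d)}J_d(s,u,w,z)\,du.
\end{equation}
The right side is holomorphic where $(s,c,w,z)\in\Omega$ and $\re z'>\Theta$, and it continues the left side to that set.
\end{prop}

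\begin{proof}
A positive fundamental discriminant is $m$ with $m\equiv1\bmod4$, or $4m$ with $m\equiv3\bmod4$, or $8m$, where $m$ is odd and squarefree. Its character at an odd prime $p$ is $\leg{2^jm}p$, with $j=0$ in the first two cases and $j=1$ in the third. Its character at $2$ depends only on $j$ and $m\bmod8$.

Detect the class of $m$ modulo $8$ with the four characters $\psi$. For large $\re w$ and $\re z$, this writes $Z$ as a finite linear combination of series $\D(s)$ with
\[
A_p=\leg{2^j}p\frac{p^{-w}-p^{-z}}{1-p^{-2w}},\qquad B_p=\frac{p^{-2w}-p^{-w-z}}{1-p^{-2w}}.
\]
The coefficients of the combination are holomorphic and bounded on $\Omega$. Apply Lemma \ref{key} with
\[
\K(\xi)=U^{\xi/2}e^{\xi^2}(\xi+s-1)(\xi-2w+2)(\xi+2s+2w-3).
\]
Then $\K(1-s)=0$ and $\K(0)=-4(s-1)(w-1)(s+w-3/2)$. Both $\K(u-s)$ and $\K(1-s-u)$ contain the factor $w'-1$.

Let $d$ be the discriminant of $\mathbb Q(\sqrt{\pm2^jqr})$, with $d=1$ if this field is $\mathbb Q$. Write
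\[
F(\pm qr,r)=\frac{L(w',\chi_d)}{L(z',\chi_d)}\,\mathcal C.
\]
The Euler factor of $\mathcal C$ at $p\nmid2qr$ is
\[
\Big(1+g_p\chi_d(p)\frac{p^{-w'}-p^{-z'}}{1-p^{-2w}}+g_pB_p\Big)\frac{1-\chi_d(p)p^{-w'}}{1-\chi_d(p)p^{-z'}}.
\]
On $\Omega$ we have $g_p=1+O(p^{-1/2})$, and $w,z,w',z'$ have real part greater than $1/2$. The terms linear in $p^{-w'}$ and $p^{-z'}$ cancel, so this factor is $1+O(p^{-1-\epsilon})$. The factors at $p\mid2qr$ are $O(1)$, and those at $p\mid r$ are $O(p^{-1-\sigma})$. Hence $\mathcal C$ is holomorphic on $\Omega$, and
\[
q^{-u}\mathcal C\ll(qr)^\epsilon q^{-c}r^{-1-\sigma}\le(qr)^{-c+\epsilon}.
\]

Define $J_d$ by collecting all terms with a given $d$. In these terms $qr=m_0t^2$, where $m_0$ takes at most two values, both $\asymp|d|$. Since $c>1/2$, the sum of $(qr)^{-c+\epsilon}$ over them is $O(|d|^{-c+\epsilon})$. Together with $\Gamma_\pm(u)\ll\br u^{c-1/2}$ and the definition of $\K$, this gives \eqref{Jbound}.

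We have now proved \eqref{dualeq} for $\sigma>1$ and large $\re w$, $\re z$. For $c>1$, its right side converges locally uniformly in the stated convex set, by \eqref{lit} and \eqref{fourth}. This completes the proof.
\end{proof}

\begin{cor}\label{first}
The function $(w-1)G(s,w,z)$ is holomorphic and polynomially bounded for
\[
\re w>\tfrac12,\qquad\re z>\Theta,\qquad\sigma>\max\{\tfrac14,\ 2-2\re w,\ 1-2(\re z-\Theta)\}.
\]
Under GRH, in the part of this region with $\re w<1$, we have
\[
G(s,w,z)\ll\br s\br{s+w}\br s^{\max\{1-\sigma,0\}/2}(\br s\br w\br z)^\epsilon.
\]
\end{cor}

\begin{proof}
Here $\re(2s+2w-1)>1$. Use Proposition \ref{dual} with $c=\max\{1,\sigma\}+\epsilon$. For the last bound, take $U=\br s$ at the point in question, and use \eqref{lit} and the Lindel\"of bound.
\end{proof}

\subsection{The residues}\label{secres}
For large $\re w$ and $\re z$, the residue of $Z$ at $s=1$ is $\Sg(w-1/2,z-1/2)$; see \cite[Section 4.2]{Cec1}. By the identity theorem, the resulting formula for $G(1,w,z)$ holds throughout Corollary \ref{first}. It also holds in the regions used below, which are convex and overlap that one on $s=1$. By \eqref{FEw}, the residue of $Z(s,1/2+\alpha,1/2+\beta)$ at $s=1-\alpha$ is then $\pi^\alpha\Gamma_e(1/2+\alpha)\Sg(-\alpha,\beta)$. Thus these two poles contribute to \eqref{mellin} exactly the main terms in \eqref{main}. The case $\alpha=0$ follows by continuity.

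\section{Proof of Theorem \ref{thmA}}

We prove Theorem \ref{thmB}(i) at the same time. Assume $\mathrm H(\Theta)$, and let $w=1/2+\alpha$, $z=1/2+\beta$ and $0<\lambda\le\min\{\re z-\Theta,3/8\}$. We claim that $G$ is holomorphic and polynomially bounded for $\sigma>E(a,\lambda)$, and that under GRH
\begin{equation}\label{Gbound}
G(s,w,z)\ll\br s^{1+\lambda+\epsilon}\br{s+w}\,T^{\max\{\lambda-a,0\}+\epsilon}\br\beta^\epsilon\qquad(\sigma\ge E(a,\lambda)+\epsilon).
\end{equation}

If $a\ge\lambda$, then $E=1-2\lambda$, and this is Corollary \ref{first}. If $a\le-\lambda$, then $E=1-2\lambda-a$. We apply \eqref{FEw} first, and use $\Gamma_e(w)\ll T^{-a}$ and $\br{s+w}^\lambda\ll(\br sT)^\lambda$.

If $|a|<\lambda$, then $E=1-(a+3\lambda)/2$. Use \eqref{cauchy} with $a_1=\lambda+\epsilon$ and $T_0=T$. For $\sigma\ge E+\epsilon$ we have $\sigma_1\ge1-2\lambda+\epsilon/2$. So Corollary \ref{first} applies in both integrals, and they continue $G$. Under GRH, apart from a factor $\br s\br{s+w}(\br sT\br\beta)^{C\epsilon}$, they are bounded by
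\[
T^{a_1-a}\br s^\lambda\qquad\text{and}\qquad T^{a_1}T^{-a_1-a}(\br sT)^\lambda
\]
respectively. This proves the claim.

For $\sigma\ge E+\epsilon$, both $\sigma$ and $\sigma+a$ are at least $1-2\lambda+\epsilon$. This is at least $1/4+\epsilon$ in Theorem \ref{thmA}, and at least $1/2+\epsilon$ in Theorem \ref{thmB}(i). In either case \eqref{lit} allows us to divide $G$ by $\zeta(2s)\zeta(2s+2w-1)$, at a cost $(\br sT)^\epsilon$.

Take $\epsilon$ much smaller than $\lambda$. Move the line in \eqref{mellin} to some $\sigma_0\in[E+\epsilon,E+5\epsilon]$ at distance at least $\epsilon/2$ from $1$ and $1-a$. Under GRH, on this line,
\[
Z(s,w,z)\ll\br s^{\lambda+\epsilon}T^{\max\{\lambda-a,0\}+\epsilon}\br\beta^\epsilon.
\]
The new integral therefore has the size stated in Theorem \ref{thmA}. Under $\mathrm H(\Theta)$ with fixed shifts, it is $O(X^{\sigma_0})$.

The poles that we cross give the corresponding main terms. If a pole lies to the left of $\sigma_0$, then $|a|\ge\lambda$, and its main term is absorbed in the error. This follows from \eqref{lit}, the convexity bound for $\zeta(1\pm2\alpha)$, and the decay of $\M f(1-\alpha)$. \qed

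\section{Proof of Theorem \ref{thmB}}

It remains to prove (ii). Increasing $\Theta$ if necessary, we may assume that $\re z>\Theta\ge7/8$. We will continue $G$, with polynomial growth, to
\begin{equation}\label{target}
\sigma>1/2+\max\{0,-a\}.
\end{equation}
There $\zeta(2s)\zeta(2s+2w-1)$ is an absolutely convergent Euler product, so a shift of the line in \eqref{mellin} will finish the proof.

For large $\sigma$, insert \eqref{dualeq} into \eqref{cauchy}, with $U=T_0=1$ and $c$ slightly larger than $\sigma_1$. This writes $G$ as a sum of two expressions
\begin{equation}\label{double}
\sumstar_d\iint\omega(y)\frac{\zeta(2s_1+2w_1-1)}{w_1-1}\,\frac{(w'-1)L(w',\chi_d)}{L(z',\chi_d)}J_d(s_1,u,w_1,z)\,du\,dy.
\end{equation}
Here $(s_1,w_1)$ is $(s-y/2,w+y)$ or $(s+\alpha-y/2,1-w+y)$, and $w',z'$ are formed from $(s_1,u,w_1,z)$. The function $\omega$ is holomorphic and rapidly decaying in $\re y>0$. For $\re z'>\Theta$, split
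\[
\frac1{L(z',\chi_d)}=M^-+M^+,\qquad M^-=\sum_{K\le|d|^{3/2}}M_K(z',\chi_d),\quad M^+=\sum_{K>|d|^{3/2}}M_K(z',\chi_d).
\]
Note that $M^-$ is entire.

The contours in \eqref{double} are specified by $a_1$ and $c$, with $\sigma_1$ given by \eqref{sigma1}. Call them admissible if $|a|<a_1<1/2$ and $(s_1,u,w_1,z)\in\Omega$. For the part with $M^+$, require also $\re z'>\Theta$. These conditions are convex, and they imply $\re(2s_1+2w_1-1)>1$. So, for each $d$, each of the two parts is independent of the admissible contours and is holomorphic wherever such contours exist.

It is therefore enough to find, under \eqref{target}, admissible contours on which the sums over $d$ converge absolutely. We may ignore the single term $d=1$. Observe that \eqref{target} says
\[
\sigma_1>1/2-(a_1-|a|)/2.
\]
Let $\eta>0$ be sufficiently small.

For $M^+$, take $a_1=|a|+\eta$ and $c=\sigma_1+\eta$. Then $c>\sigma_1>1/2$, $\re w'>1/2$ and $\re z'=\re z-\eta/2>\Theta$. Consider the terms with $|d|\asymp D$ and a given $K\gg D^{3/2}$. Since $DK^{1/24}\ll D^{1/2}K^{3/8}$, both cases of Lemma \ref{mob} give $S\ll D^{1/2}K^{\Theta-1/2}$. By \eqref{Jbound}, these terms contribute
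\[
\ll(DK)^\epsilon D^{1/2-c}K^{\Theta-\re z'}.
\]

For $M^-$, take $a_1=\max\{|a|,1/3\}+\eta$ and $c=\max\{1,\sigma_1\}+\eta$. Then $\sigma_1>1/3+\eta$, so $0<c-\sigma_1<2/3$. Hence $\re w'>1/2$ and $\re z'>7/8-1/3=13/24$. Now $K\ll D^{3/2}$, and Lemma \ref{mob}(i) gives $S\ll DK^{1/24}$. The terms with $|d|\asymp D$ and a given $K$ contribute
\[
\ll(DK)^\epsilon D^{1-c}K^{13/24-\re z'}.
\]

Both bounds are summable over dyadic $D$ and $K$. The polynomial dependence on $u$ and $y$ is absorbed by the decay of $J_d$ and $\omega$. The convergence is locally uniform in $(s,w,z)$, and the result is polynomially bounded in $s$. \qed

\section{Proof of Theorem \ref{thmC}}

In this section we assume GRH, and $X$ is large.

\subsection{Moments of sums over primes}
For $2\le x\le X$, consider
\begin{equation}\label{P}
P(d)=\sum_{2<p\le x}\frac{\nu_p\chi_d(p)}{\sqrt p},
\end{equation}
where $\nu_p$ is the real or the imaginary part of $p^{-v}\big(\frac{\log p}{\log x}\big)^\iota\big(1-\frac{\log p}{\log x}\big)$. Here $\iota\in\{0,1\}$, $0\le\re v\le6$ and $|\im v|\le X^2$.

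\begin{lemma}\label{moments}
Fix $0<\delta<1/2$. For integers $k\ge1$ with $x^k\le X^{1-\delta}$, we have
\[
\sumstar_{1\le d\le X}P(d)^{2k}\ll X(\log X)^C(Ck^{1+\delta}\log\log X)^k.
\]
\end{lemma}

\begin{proof}
Let $j\in\{0,1\}$ and let $y$ be a complex variable. For $2<p\le x$ put
\[
A_p=\leg{2^j}p\sinh\frac{y\nu_p}{\sqrt p},\qquad B_p=\cosh\frac{y\nu_p}{\sqrt p}-1,
\]
and put $A_p=B_p=0$ for larger $p$. Square brackets will denote the $2k$-th derivative at $y=0$. For coprime odd squarefree $n,h$, let $\ell(n,h)=[A_nB_h]$. This vanishes unless $nh$ has at most $2k$ prime factors. Since $|\nu_p|\le1$,
\begin{equation}\label{ell1}
\sum_{n,h}|\ell(n,h)|\le\Big(\sum_{p\le x}p^{-1/2}\Big)^{2k}\le(4x)^k.
\end{equation}
Put $\mathcal L=\sum_{p\le X}1/p$, and note that $\cosh t+t'\sinh t\le e^{t^2/2+tt'}$ for $t,t'\ge0$. Taking $y=\sqrt{k/\mathcal L}$, we get
\begin{equation}\label{ell2}
\sum_{n,h}\frac{|\ell(n,h)|}{\sqrt n}\le\frac{(2k)!}{y^{2k}}e^{(y^2/2+y)\mathcal L}\ll\log X\,(Ck\log\log X)^k.
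\end{equation}

Let $c_0>0$ be small in terms of $\delta$. Suppose first that $k\ge c_0\log X/\log\log X$, and apply \eqref{LS} to $P(d)^k$. The sum over $n_1n_2=\square$ is at most $[\prod_{p\le x}\cosh(y/\sqrt p)]$, which obeys the bound in \eqref{ell2}. The factor $X^\epsilon$ is at most $k^{\delta k}$ for small $\epsilon$. This proves the lemma in this case.

Now let $k<c_0\log X/\log\log X$, and take $\psi$ trivial. The Euler product in $\D(s)$ equals $e^{yP(d)}$, where $d$ is the discriminant of $\mathbb Q(\sqrt{2^jm})$. By positivity, it suffices to bound
\[
\frac1{2\pi i}\int_{(1+1/\log X)}[\D(s)]\,\Gamma(s)X^s\,ds
\]
for $j=0,1$. Use Lemma \ref{key} with $c=1+\delta/4$ and
\[
\K(\xi)=e^{\xi^2}\,\frac{\xi+s-1/2}{s-1/2}.
\]
The contribution of $Y_0$ is acceptable by \eqref{ell2}. We split the other terms according to whether $\pm2^jqr$ is a square.

\emph{Square terms.} These occur only in $Y_+$. Let $r_*$ be the squarefree part of $2^jr$, so that $q=r_*t^2$. Expanding $F$ as in \eqref{nh} and summing over $t$, we see that their part of $[Y_+]$ is
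\[
\zeta(2u)\sum_{n,h}\ell(n,h)\leg{2^j}nn^{\frac{u-s}2}\prod_{p\mid2nh}g_p\prod_{p\mid n}(1-p^{-2u})\sum_{r\mid2h}\frac{\mu(r)}{r^sr_*^u}.
\]
Move the $u$-integral to $\re u=1/\log X$. The pole at $u=1/2$ is cancelled by the zeros of $\K(u-s)$ and $\K(1-s-u)$, so we cross only $u=s$. On the new line $|n^{(u-s)/2}|=n^{-1/2}$, and the finite products and the sum over $r$ are $O(C^k)$. The poles near $u=0$ cost $(\log X)^2$. So the new integral is acceptable by \eqref{ell2}.

The residue at $u=s$, divided by $\zeta(2s)$, is holomorphic for $\sigma>0$. On $\sigma=\delta/2$ it is $O(C^kx^k)$, by \eqref{ell1}. Moving the $s$-integral there, it contributes $O(C^kX^{1-\delta/2})$.

\emph{Non-square terms.} Move the $s$-integral to $\sigma=1/2+\delta/4$, so that $\re(u-s)/2=1/4$. No pole is crossed. On odd primes, $p\mapsto\leg{\pm2^jqr}p$ is a non-principal character $\chi$ modulo $8qr$. GRH gives
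\[
\sum_{p\le t}\chi(p)p^{i\theta}\log p\ll t^{1/2}\log^2(2tqr\br\theta).
\]
By partial summation,
\[
\sum_{2<p\le x}\nu_p\chi(p)p^{(u-s-1)/2}\ll x^{1/4}\Delta,\qquad\Delta=\log^3(Xqr\br s\br u).
\]
Take $|y|=x^{-1/4}/\Delta$. Since $g_p=1+O(1/p)$, the quantities $g_pA_p\leg{\pm qr}pp^{(u-s)/2}+g_pB_p$ then have bounded sum and bounded sum of squared moduli. As $|1+t|\le e^{\re t+|t|^2/2}$, we obtain $F(\pm qr,r)\ll r^{-3/2}$. Cauchy's estimate gives
\[
[F(\pm qr,r)]\ll(2k)!\,x^{k/2}\Delta^{2k}r^{-3/2}.
\]
Moreover $\Delta^{2k}\le(\log X)^{6k}(qr\br s\br u)^{\delta/8}$ in our range of $k$. Summing over $q,r$ and integrating, the non-square terms contribute
\[
\ll X^{1/2+\delta/4}x^{k/2}(\log X)^{Ck}\le X^{1-\delta/4+Cc_0}.
\]
This is at most $X$ if $c_0$ is small enough.
\end{proof}

\subsection{An upper bound near the critical line}

\begin{prop}\label{neg}
Fix $0<\tau\le2$ and $0<\kappa<1/(1+\tau)$. If $0\le a\le1/4$, $|\im\alpha|\le X$, $(\log X)^{-\kappa}\le b\le1/4$ and $|\im\beta|\le X^\tau$, then
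\[
\sumstar_{1<d\le X}\Big|\frac{L(1/2+\alpha,\chi_d)}{L(1/2+\beta,\chi_d)}\Big|\ll X\exp\big((\log\log X)^C\big).
\]
\end{prop}

\begin{proof}
We begin with pointwise bounds. Write $L(s)=L(s,\chi_d)$ and $Q=d(2+|t|)$, and let $\gamma$ run over the ordinates of the non-trivial zeros. For $0\le y\le6$, away from zeros, the Hadamard product gives
\begin{equation}\label{had}
\re\frac{L'}L(\tfrac12+y+it)=W(y)-\tfrac12\log Q+O(1),\qquad W(y)=\sum_\gamma\frac y{y^2+(t-\gamma)^2}.
\end{equation}
For $x\ge2$ put $\eta=4/\log x$ and
\[
S_\iota(s)=\sum_{2\le n\le x}\frac{\Lambda(n)\chi_d(n)}{n^s\log n}\Big(\frac{\log n}{\log x}\Big)^\iota\Big(1-\frac{\log n}{\log x}\Big).
\]
Integrating $-(L'/L)(s+\xi)x^\xi/\xi^2$ as in \cite{Sou}, and using $(L'/L)'(s)=-\sum_\rho(s-\rho)^{-2}$, we get
\begin{equation}\label{expl}
-\frac{L'}L(s)=S_1(s)\log x+\frac1{\log x}\sum_\rho\frac{x^{\rho-s}-1}{(\rho-s)^2}.
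\end{equation}
These sums include the trivial zeros, which contribute $O(1)$ for $\sigma\ge1/2$.

Let $s=1/2+y+it$ with $\eta\le y\le6$. The last term of \eqref{expl} is at most $W(y)/2+O(1)$ in modulus. So \eqref{had} shows that $W(y)$ and $L'/L(s)$ are $O(\log Q+|S_1(s)|\log x)$. Now integrate \eqref{expl} horizontally from $s$ to $+\infty$. The terms $-1/(\rho-s)^2$ integrate to $-L'/L(s)$, and we obtain
\begin{equation}\label{right}
\eta W(y)+\big|\log|L(s)|\big|\ll|S_0(s)|+|S_1(s)|+\frac{\log Q}{\log x}+1.
\end{equation}
For $0\le y<\eta$, \eqref{had} and $W\ge0$ give
\begin{equation}\label{upper}
\log|L(\tfrac12+y+it)|\le\log|L(\tfrac12+\eta+it)|+O\Big(\frac{\log Q}{\log x}+1\Big).
\end{equation}

For the lower bound, let $\Phi(v)=2(1-\cos v)/v^2$. The real part of \eqref{expl} on the critical line gives
\[
\sum_\gamma\Phi((t-\gamma)\log x)=\frac{\log Q}{\log x}-2\re S_1(\tfrac12+it)+O(1).
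\]
For $0<\theta\le4$ and real $v$ we have
\[
\frac{\theta^2}{\theta^2+v^2}\le\Phi(v)+\frac{17\theta^2}{16+v^2}.
\]
This is clear if $|v|\ge1$ or $\theta^2\ge11$, and otherwise it follows from $\Phi(v)\ge1-v^2/12$. Apply it with $\theta=y\log x$ and $v=(t-\gamma)\log x$, and integrate \eqref{had} over $b\le y\le\eta$. For $0<b<\eta$, we find
\begin{equation}\label{lower}
\log\Big|\frac{L(\frac12+\eta+it)}{L(\frac12+b+it)}\Big|\le\log\frac\eta b\,\Big(\frac{\log Q}{\log x}+2|S_1(\tfrac12+it)|+O(1)\Big)+O(\eta W(\eta)+1).
\end{equation}

Now fix $\delta>0$ with $\kappa(1+\tau)\le1-5\delta$. Let $V$ be an integer with
\[
V_0:=\lceil(\log\log X)^{2/\delta}\rceil\le V\le V_1:=\lfloor\log X/\log2\rfloor,
\]
and take $x=X^{1/V}$. Consider $S_0$ and $S_1$ at the three points
\[
\tfrac12+\max\{a,\eta\}+i\im\alpha,\qquad\tfrac12+\max\{b,\eta\}+i\im\beta,\qquad\tfrac12+i\im\beta.
\]
Up to $O(\log\log X)$, their real and imaginary parts are twelve sums of the form \eqref{P}. Call $d$ \emph{$V$-good} if all twelve are at most $V/\log V$ in modulus. Every $d$ is $V_1$-good, since the sums are then empty.

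We have $\log(\eta/b)\le\kappa\log V+O(1)$. For $t=\im\beta$ we also have $\log Q/\log x\le(1+\tau)V+O(1)$. Hence \eqref{right}, \eqref{upper} and \eqref{lower} show that every $V$-good $d$ satisfies
\[
\Big|\frac{L(1/2+\alpha)}{L(1/2+\beta)}\Big|\le V^{(1-5\delta)V}e^{CV}.
\]
By Lemma \ref{moments} with $k=\lfloor(1-\delta)V\rfloor$, the number of $d\le X$ that are not $V$-good is
\[
\ll X(\log X)^C\big(CV^{\delta-1}(\log V)^2\log\log X\big)^k\ll XV^{-(1-4\delta)V}.
\]
Classify $d$ by the least $V\ge V_0$ for which it is $V$-good. Those with $V=V_0$ contribute $O(X\exp((\log\log X)^C))$. The others are not $(V-1)$-good, so they contribute $\ll X\sum_VV^{-\delta V}e^{CV}\ll X$.
\end{proof}

\subsection{Interpolation}
We may assume that $\epsilon$ is small. Fix $\alpha$, and let $t_0$ be the imaginary part of the shift $\beta$ in Theorem \ref{thmC}. Put
\[
\kappa=\frac1{1+\tau}-\frac\epsilon2,\qquad b_0=(\log X)^{-\kappa},\qquad\mathcal B=X(XT)^{\max\{0,-a\}}.
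\]
We apply the three lines theorem to
\[
\mathcal F(\beta)=\E(X,\alpha,\beta)e^{(\beta-it_0)^2},\qquad b_0\le\re\beta\le1/4.
\]
The term $d=1$ is absent from \eqref{main}, since $X$ is large. By \eqref{right} and \eqref{lower} with $x=2$, we have
\begin{equation}\label{crude}
1/L(\tfrac12+\beta,\chi_d)\ll\exp\big(C\log(d\br\beta)\log\log X\big)
\end{equation}
in this strip. Thus $\mathcal F$ is holomorphic and bounded there.

On $\re\beta=1/4$, Theorem \ref{thmA} with $\lambda=1/4$ gives
\[
\mathcal F(\beta)\ll X^{5/8-a/2+3\epsilon}T^{1/4-a}\ll\mathcal B\,X^{3\epsilon}(T/X^{3/2})^{1/4}.
\]

On $\re\beta=b_0$ we claim that
\begin{equation}\label{left}
\mathcal F(\beta)\ll\mathcal B\exp\big((\log\log X)^C\big).
\end{equation}
First consider the sum over $d$. If $|\im\beta-t_0|\le\log X$, use Proposition \ref{neg} with a slightly larger $\tau$ and a constant multiple of $X$. When $a<0$, apply \eqref{FE} to the numerator first. If $|\im\beta-t_0|>\log X$, the Gaussian factor outweighs \eqref{crude}.

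Next consider the main terms. With $N=X+|v|$, GRH and the Phragm\'en--Lindel\"of principle give
\[
\zeta(1+v)^{\pm1}\ll N^{\epsilon\max\{0,-\re v\}}(\log N)^2.
\]
This holds for $\re v\ge-1/2$, $|v|\ge1/\log X$ with the plus sign, and for $\re v\ge-1/4$ with the minus sign. So, for $|\alpha|\ge1/\log X$, each main term is $O(\mathcal B(\log X)^4\br{\beta-it_0})$. For smaller $|\alpha|$, the same bound holds for their sum, by the maximum principle. This proves \eqref{left}.

At the point $b+it_0$, the right edge of the strip has weight $(b-b_0)/(1/4-b_0)\ge4(b-b_0)$. Since $T\ll X$, we conclude that
\[
\E\ll\mathcal B\exp\big((\log\log X)^C\big)\Big(\frac T{X^{3/2-12\epsilon}}\Big)^{b-b_0}.
\]
In the range of the theorem $b_0\le\epsilon b$ and $b\log X\ge(\log X)^\epsilon$, so that $\exp((\log\log X)^C)\le X^{\epsilon b}$. We obtain the stated bound with $C\epsilon$ in place of $\epsilon$ in the exponent of $X$, for an absolute $C$. Since $\epsilon$ is arbitrary, the theorem follows. \qed

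\end{document}
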